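\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Int}{\operatorname{int}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Lattice Bases of Co-elementarily Equivalent Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Bankston's representation problem for compact Hausdorff spaces. Two metrizable compacta are co-elementarily equivalent exactly when they have elementarily equivalent lattice bases. This fails for continua of weight $\aleph_1$, and the corresponding statement for maps fails already for metrizable continua.
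\end{abstract}

\maketitle

\section{Introduction}

There are two established ways of applying model theory to a \emph{compactum}, that is, a nonempty compact Hausdorff space $X$. One is to choose a \emph{lattice base}, a base for the closed sets of $X$ that is closed under finite unions and intersections. By a theorem of Wallman [Wa], this first order structure determines $X$. Its theory, however, depends on the choice of base, even when $X=[0,1]$ (see [Ha]). The other is to use the theory of the C$^*$-algebra $C(X)$ in continuous logic, which involves no choice. Both methods have been productive in topology (see [DH] for the first, and [EGV] or [Fa] for the second).

The second method was developed in topological form by Bankston [Ba87]. He called $X$ and $Y$ \emph{co-elementarily equivalent}, written $X\equiv Y$, when they have homeomorphic ultracopowers, and he defined \emph{co-elementary maps} in a similar way. These notions are dual to elementary equivalence and elementary embeddings of the algebras $C(X)$. Compacta with elementarily equivalent lattice bases are co-elementarily equivalent, and an elementary embedding of lattice bases induces a co-elementary map. The \emph{representation problem}, stated at the end of Section 1 of [Ba99], asks for the two converses.

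\begin{itemize}
\item[(1)] If $X\equiv Y$, do $X$ and $Y$ have elementarily equivalent lattice bases?
\item[(2)] Is every co-elementary map induced by an elementary embedding of lattice bases?
\end{itemize}

For zero-dimensional compacta, Stone duality gives a positive answer to both questions. As far as we know, both have remained open in general, and also for metrizable compacta. We answer them here, in ZFC.

\begin{itemize}
\item The answer to (1) is yes when $X$ and $Y$ are metrizable (Theorem \ref{t-metrizable}).
\item The answer to (1) is no in general. There is a counterexample in which $Y=[0,1]$ and $X$ is a continuum of weight $\aleph_1$ (Theorem \ref{t-arc}). Both the weight and the dimension are the least possible.
\item The answer to (2) is no, even for a map from a metrizable continuum onto the square (Theorem \ref{t-square}).
\end{itemize}

The positive result has consequences for compacta of any weight. A first order sentence about lattices is \emph{base-free} if its truth value is the same in any two lattice bases for the same compactum. In [Ba11], Bankston gave a syntactic condition that is sufficient for being base-free. We obtain a syntactic description of all base-free sentences up to equivalence, and we prove that $X\equiv Y$ if and only if $X$ and $Y$ satisfy the same base-free sentences. It follows that the space of complete theories of commutative unital C$^*$-algebras is zero-dimensional.

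For the positive result we build a generic lattice base by model-theoretic forcing, in the manner of [BR]. The conditions are finite open covers. (Finite covers are also the basic objects of Malicki's logic of co-valuations [Ma].) We label the members of a cover by finite sets and allow two members to meet only if their labels are comparable. With this restriction the generic sets form a lattice and the conditions can be amalgamated. Amalgamation makes the forcing relation first order definable in every lattice base, so the generic theory is an invariant of co-elementary equivalence.

Both negative results rest on the fact that the dimension of the boundary of a closed set can be read off in any lattice base that contains the set. Boundaries in a cube have smaller dimension than the cube. We use uniform limits of co-elementary maps to produce situations in which some boundary must have full dimension. The device that forces a large boundary, a pair of Cantor functions with disjoint sets of double values, comes from Lokucievski\u{\i}'s example [Lo] of a compactum whose covering and inductive dimensions differ.

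Section \ref{s-prelim} collects background on lattice bases and dimension. We introduce the forcing in Section \ref{s-forcing} and prove the positive results in Section \ref{s-generic}. Sections \ref{s-arc} and \ref{s-square} contain the counterexamples for spaces and for maps.

\section{Preliminaries}\label{s-prelim}

We take for granted basic first order model theory [CK] and the elements of continuous logic [BBHU]. A \emph{continuum} is a connected compactum. The interior, closure and boundary of a set $a$ are written $\Int a$, $\overline a$ and $\partial a$.

Lattices are bounded and distributive, with $0\ne1$. A \emph{lattice formula} is a first order formula in the vocabulary $\{\le\}$; we use $\sqcap,\sqcup,0,1$ as abbreviations. A lattice base for $X$ is required to contain $\emptyset$ and $X$. The next remark follows from normality and compactness, and will often be used without mention.

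\begin{rmk}
Let $A$ be a lattice base for $X$. If $F\subseteq U$ with $F$ closed and $U$ open, then there is $a\in A$ with $F\subseteq\Int a$ and $a\subseteq U$. In particular, two disjoint closed sets lie in the interiors of two disjoint members of $A$.
\end{rmk}

\begin{fact} ([Wa]; see Section 1 of [Ba99].)
\begin{itemize}
\item[(i)] The lattices that are isomorphic to a lattice base for a compactum form an elementary class. We call them \emph{Wallman lattices}.
\item[(ii)] If $A$ is a Wallman lattice, then its maximal proper filters form a compactum $S(A)$, and $a\mapsto\{x\colon a\in x\}$ identifies $A$ with a lattice base for $S(A)$. If $A$ is a lattice base for $X$, then $x\mapsto\{a\colon x\in a\}$ identifies $X$ with $S(A)$.
\item[(iii)] A homomorphism $e\colon B\to A$ of Wallman lattices induces a continuous map $S(e)\colon S(A)\to S(B)$, which sends $x$ to the unique maximal proper filter containing $e^{-1}(x)$.
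\end{itemize}
\end{fact}

Note that $S(A)$ is metrizable when $A$ is countable.

\begin{df}
A map $f\colon X\to Y$ of compacta is \emph{representable} if there are lattice bases $A$ for $X$ and $B$ for $Y$, and an elementary embedding $e\colon B\to A$, such that $f=S(e)$.
\end{df}

\begin{lemma}\label{l-sandwich}
Let $A,B$ be lattice bases for $X,Y$, let $e\colon B\to A$ be a homomorphism, and let $f=S(e)$. Then for each $b\in B$,
$$f^{-1}(\Int b)\subseteq e(b)\subseteq f^{-1}(b).$$
\end{lemma}

\begin{proof}
The second inclusion is immediate from the definition of $S(e)$. If $f(x)\in\Int b$, choose $b'\in B$ with $b\cup b'=Y$ and $f(x)\notin b'$. Then $x\notin e(b')$ and $e(b)\cup e(b')=X$, so $x\in e(b)$.
\end{proof}

The \emph{ultracoproduct} $\sum_{\mathcal D}X_i$ of compacta $X_i$ modulo an ultrafilter $\mathcal D$ is the Gelfand spectrum of the C$^*$-algebra ultraproduct of the $C(X_i)$. When every $X_i$ is $X$, it is called an \emph{ultracopower}, and it has a canonical map onto $X$. A map $f\colon X\to Y$ is \emph{co-elementary} if it lifts, through the canonical maps, to a homeomorphism between an ultracopower of $X$ and an ultracopower of $Y$.

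\begin{fact}\label{f-Bankston} ([Ba87]; see Section 1 of [Ba99].)
\begin{itemize}
\item[(i)] If $A_i$ is a lattice base for $X_i$ for each $i$, then $\sum_{\mathcal D}X_i$ is homeomorphic to $S(\prod_{\mathcal D}A_i)$.
\item[(ii)] If $A,B$ are elementarily equivalent Wallman lattices, then $S(A)\equiv S(B)$. Every representable map is co-elementary.
\end{itemize}
\end{fact}

Gelfand duality and the Keisler--Shelah theorem for metric structures ([HI], or Appendix C of [GK]) give the following.

\begin{fact}\label{f-KS}
$X\equiv Y$ if and only if $C(X)$ and $C(Y)$ are elementarily equivalent. A continuous map $f\colon X\to Y$ is co-elementary if and only if $u\mapsto u\circ f$ is an elementary embedding of $C(Y)$ into $C(X)$.
\end{fact}

\begin{lemma}\label{l-limits}
\noindent\begin{itemize}
\item[(i)] A uniform limit of co-elementary maps from $X$ to $Y$ is co-elementary.
\item[(ii)] If all bonding maps of a directed inverse system of compacta are co-elementary, then so are the projections from its limit.
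\end{itemize}
\end{lemma}

\begin{proof}
We use Fact \ref{f-KS}. In (i), the dual embeddings converge in norm at each element of $C(Y)$, and formulas are continuous in the norm. In (ii), the algebra of the limit is the closure of the directed union of the algebras in the system, so the elementary chain theorem for directed systems applies.
\end{proof}

If $\sigma$ is a base-free sentence, we write $X\models\sigma$ when $\sigma$ holds in the lattice bases for $X$.

\begin{rmk}\label{r-basefree}
Let $\sigma$ be base-free. By Fact \ref{f-Bankston} (i), $\sum_{\mathcal D}X_i\models\sigma$ if and only if $\{i\colon X_i\models\sigma\}\in\mathcal D$. Hence co-elementarily equivalent compacta satisfy the same base-free sentences. In particular, a compactum that is co-elementarily equivalent to a continuum is a continuum.
\end{rmk}

We now turn to the covering dimension $\dim$.

\begin{fact}\label{f-dim} (Theorem 7.2.15 of [En], and Chapter IV of [HW].) Let $n\ge1$.
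\begin{itemize}
\item[(i)] A closed subset $F$ of a compactum $X$ has $\dim F<n$ if and only if, for any $n$ pairs $(G_i,H_i)$ of disjoint closed subsets of $X$, there are pairs $(G'_i,H'_i)$ of disjoint closed subsets of $X$ such that
$$G_i\subseteq G'_i,\qquad H_i\subseteq H'_i,\qquad F\subseteq\bigcup_i(G'_i\cup H'_i).$$
\item[(ii)] If $F=[0,1]^n$ and the $(G_i,H_i)$ are its pairs of opposite faces, then no such $(G'_i,H'_i)$ exist.
\item[(iii)] Every closed nowhere dense subset of $[0,1]^n$ has dimension less than $n$.
\end{itemize}
\end{fact}

Part (i) is the theorem on partitions, stated for closed sets. To pass from the usual form to this one, take partitions in $F$ between $G_i\cap F$ and $H_i\cap F$ with empty intersection. Shrink the open cover of $F$ formed by their sides to a closed cover, and add $G_i$ and $H_i$ to the corresponding sides. For the other direction, enlarge $G'_i,H'_i$ to disjoint open sets.

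Lattice formulas for the dimension of a whole space appear in [Ha]. We need one for the boundary of a member of the base, although that boundary need not belong to the base.

\begin{lemma}\label{l-beta}
For each $n\ge1$ there is a lattice formula $\beta_n(x)$ such that, for every lattice base $A$ for a compactum $X$ and every $a\in A$, we have $A\models\beta_n(a)$ if and only if $\dim\partial a<n$.
\end{lemma}

\begin{proof}
Let $\gamma(x,w)$ be the formula
$$\exists s\,\exists s'\,\exists t\,(s\sqcap s'=0\ \wedge\ s'\sqcup x=1\ \wedge\ t\sqcap x=0\ \wedge\ s\sqcup t\sqcup w=1).$$
If $A\models\gamma(a,w)$, then the witnesses satisfy $s\subseteq\Int a$ and $t\cap a=\emptyset$, so $\partial a\subseteq w$. Conversely, suppose $w\in A$ and $\partial a\subseteq\Int w$. Then $X\setminus\Int w$ is the union of a closed subset of $\Int a$ and a closed set disjoint from $a$, so $A\models\gamma(a,w)$.

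Let $\beta_n(x)$ say that any $n$ disjoint pairs $(g_i,h_i)$ can be enlarged to disjoint pairs $(g'_i,h'_i)$ such that $\gamma(x,\bigsqcup_i(g'_i\sqcup h'_i))$ holds. Since disjoint closed sets lie in the interiors of disjoint members of $A$, the result follows from Fact \ref{f-dim} (i).
\end{proof}

The last lemma of this section is the form in which we use Lokucievski\u{\i}'s device.

\begin{lemma}\label{l-twosided}
Let $K$ be an uncountable metrizable compactum and let $Q\subseteq\mathbb R^n$ be a closed cube. There is a continuous map $\tau\colon K\to Q$ such that
$$\overline{\tau^{-1}(U)}\cap\overline{\tau^{-1}(V)}\ne\emptyset$$
whenever $U,V$ are nonempty subsets of $Q$ whose union is dense in $Q$.
\end{lemma}

\begin{proof}
$K$ contains a Cantor set, so by the Tietze extension theorem we may assume that $K$ is a Cantor set and $Q=[0,1]^n$. As $Q$ is connected, $\overline U\cap\overline V\ne\emptyset$. It is therefore enough to find $\tau$ with the following property: each $y\in Q$ has a preimage $k$ such that the image of every neighborhood of $k$ is a neighborhood of $y$. This property passes to finite products of maps, so we may take $n=1$.

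Let $\tau_0\colon2^\omega\to[0,1]$ be given by binary expansion. Every point outside the set $\Delta$ of dyadic rationals in $(0,1)$ has exactly one preimage under $\tau_0$. Choose a homeomorphism $h$ of $[0,1]$ with $h(\Delta)\cap\Delta=\emptyset$, and put $\tau_1=h\circ\tau_0$. Each $y\in[0,1]$ has a unique preimage $k$ under one of the surjections $\tau_0,\tau_1$. By compactness, that surjection sends neighborhoods of $k$ to neighborhoods of $y$. So we may let $\tau$ be the disjoint union of $\tau_0$ and $\tau_1$.
\end{proof}

\section{Forcing with Open Covers}\label{s-forcing}

In this section $X$ is an arbitrary compactum, and $J$ denotes a finite subset of $\omega$. We aim to describe closed sets $a_0,a_1,\ldots$ by finite approximations. Informally, the open set with label $s$ is a region in which a point is permitted to belong to exactly those $a_i$, $i\in J$, for which $i\in s$.

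\begin{df}
A \emph{$J$-condition} is a cover $p=\langle p(s)\colon s\subseteq J\rangle$ of $X$ by open sets, some of which may be empty, such that
$$p(s)\cap p(t)\ne\emptyset\quad\Rightarrow\quad s\subseteq t\ \mbox{ or }\ t\subseteq s.$$
We write $J_p$ for $J$. A condition $q$ \emph{extends} $p$, written $q\le p$, if $J_p\subseteq J_q$ and $q(t)\subseteq p(t\cap J_p)$ for all $t\subseteq J_q$. For $J\subseteq J_q$, the \emph{restriction} $q|J$ is given by
$$(q|J)(s)=\bigcup\{q(t)\colon t\subseteq J_q,\ t\cap J=s\}.$$
A condition $p$ is \emph{over} a lattice base $B$ if $X\setminus p(s)\in B$ for each $s\subseteq J_p$.
\end{df}

The restriction $q|J$ is a condition, and $q\le q|J$. If $q\le p$ and $J_p\subseteq J\subseteq J_q$, then $q|J\le p$. There is exactly one $\emptyset$-condition, which we denote by $\mathbf 1$. Any $i\notin J_p$ can be added to $J_p$ by assigning the empty set to each label that contains $i$.

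\begin{lemma}\label{l-shrink}
For every $J$-condition $p$ and every lattice base $B$ for $X$, there is a $J$-condition $q$ over $B$ with $\overline{q(s)}\subseteq p(s)$ for all $s\subseteq J$.
\end{lemma}

\begin{proof}
Take closed sets $F_s\subseteq p(s)$ that cover $X$. Choose $b_s\in B$ disjoint from $F_s$ with $X\setminus p(s)\subseteq\Int b_s$, and put $q(s)=X\setminus b_s$.
\end{proof}

The next lemma is the main step. Its proof imitates the staircase triangulation of a prism.

\begin{lemma}[Amalgamation]\label{l-amalg}
Let $p,q$ be conditions and $J=J_p\cap J_q$. If $q\le p|J$, then $p$ and $q$ have a common extension $r$ with $J_r=J_p\cup J_q$.
\end{lemma}

\begin{proof}
By adding the elements of $J_p\setminus J$ one at a time, we reduce to the case $J_p=J\cup\{i\}$ with $i\notin J_q$. Let $n=|J_q|$. For $s\subseteq J$, let $F_s$ be the closure of $(q|J)(s)$. By Lemma \ref{l-shrink} we may assume that $F_s\subseteq p(s)\cup p(s\cup\{i\})$. Then there is a continuous $g_s\colon X\to[0,n+1]$ that equals $0$ on $F_s\setminus p(s\cup\{i\})$ and equals $n+1$ on $F_s\setminus p(s)$. For $t\subseteq J_q$ and $s=t\cap J$, define
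\begin{align*}
r(t\cup\{i\})&=\{x\in q(t)\colon g_s(x)+|t|>n+1/3\},\\
r(t)&=\{x\in q(t)\colon g_s(x)+|t|<n+2/3\}.
\end{align*}
These two sets are open and their union is $q(t)$. We have $g_s>0$ on the first and $g_s<n+1$ on the second. Hence $r(t\cup\{i\})\subseteq p(s\cup\{i\})$ and $r(t)\subseteq p(s)$.

It remains to show that no point $x$ lies in two members of $r$ with incomparable labels. Since $q$ is a condition, this could only happen with $x\in r(t\cup\{i\})\cap r(t')$ and $t\subsetneq t'\subseteq J_q$. Put $s=t\cap J$ and $s'=t'\cap J$, so that $s\subseteq s'$. We have $x\in p(s\cup\{i\})\cap p(s')$, so $s\cup\{i\}$ and $s'$ are comparable. As $i\notin s'$, this gives $s=s'$. But now
$$n+2/3>g_s(x)+|t'|\ge g_s(x)+|t|+1>n+4/3,$$
which is impossible.
\end{proof}

Add constants $c_i$, $i\in\omega$, to the vocabulary $\{\le\}$. We treat $x=y$ as an abbreviation for $x\le y\wedge y\le x$, and take $\neg,\wedge,\forall$ as primitive.

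\begin{df}
The relation $p\Vdash\varphi$ between conditions and sentences is defined by recursion.
\begin{itemize}
\item $p\Vdash c_i\le c_j$ if $q(s)=\emptyset$ whenever $q\le p$, $s\subseteq J_q$, $i\in s$ and $j\in J_q\setminus s$.
\item $p\Vdash\varphi\wedge\psi$ if $p\Vdash\varphi$ and $p\Vdash\psi$.
\item $p\Vdash\neg\varphi$ if no extension of $p$ forces $\varphi$.
\item $p\Vdash\forall y\,\varphi(y)$ if $p\Vdash\varphi(c_k)$ for all $k\in\omega$.
\end{itemize}
\end{df}

When $i,j\in J_p$, the first clause just says that $p(s)=\emptyset$ whenever $i\in s$ and $j\notin s$. Forcing persists to extensions, and no condition forces both $\varphi$ and $\neg\varphi$. The permutations of $\omega$ act on conditions and on sentences, and they preserve forcing.

\begin{lemma}\label{l-local}
\noindent\begin{itemize}
\item[(i)] If $p$ does not force $\varphi$, then some extension of $p$ forces $\neg\varphi$.
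\item[(ii)] If the constants of $\varphi$ have indices in $J\subseteq J_p$, then $p\Vdash\varphi$ if and only if $p|J\Vdash\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): We use induction on $\varphi$. Suppose $p$ does not force $c_i\le c_j$. Take $q\le p$, a label $s$ with $i\in s$ and $j\in J_q\setminus s$, and a point $x\in q(s)$. Removing $x$ from each $q(t)$ with $t\ne s$ gives a condition $q'\le q$. If $r\le q'$, then $x\in r(t)$ for some $t$, and necessarily $t\cap J_q=s$. Thus no such $r$ forces $c_i\le c_j$, and $q'$ forces its negation.

If $p$ does not force $\neg\psi$, then some $q\le p$ forces $\psi$, and this $q$ forces $\neg\neg\psi$. For a conjunction or a universal sentence, apply the induction hypothesis to a conjunct or an instance that $p$ does not force.

(ii): One direction holds because $p\le p|J$. Suppose $p|J$ does not force $\varphi$, and take $q\le p|J$ with $q\Vdash\neg\varphi$. After applying to $q$ a permutation that fixes $J$ pointwise, we may assume $J_q\cap J_p=J$. By Lemma \ref{l-amalg}, $p$ and $q$ have a common extension, so $p$ does not force $\varphi$.
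\end{proof}

\begin{prop}\label{p-definable}
From a lattice sentence $\sigma$ one can compute a lattice sentence $\sigma^*$ such that, for every compactum $X$ and every lattice base $B$ for $X$,
$$B\models\sigma^*\quad\Leftrightarrow\quad\mathbf 1\Vdash\sigma\mbox{ in the forcing for }X.$$
In particular, $\sigma^*$ is base-free.
\end{prop}

\begin{proof}
Code a $J$-condition $p$ over $B$ by the tuple $\langle X\setminus p(s)\colon s\subseteq J\rangle$ of elements of $B$. For fixed index sets, being such a code and the relation $q\le p$ are expressed by lattice formulas. Suppose the constants of $\varphi$ have indices in $J$. We construct a lattice formula $\varphi^J$, independent of $X$ and $B$, that holds of the code of a $J$-condition $p$ over $B$ exactly when $p\Vdash\varphi$. The construction is by recursion on $\varphi$, for all $J$ at once. Atomic sentences and conjunctions present no difficulty.

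For negations we use the equivalence
$$p\Vdash\neg\psi\quad\Leftrightarrow\quad\mbox{no $J$-condition $q\le p$ over $B$ forces }\psi.$$
Indeed, if any $q\le p$ forces $\psi$, then so does $q|J$ by Lemma \ref{l-local} (ii), and by Lemma \ref{l-shrink} we can extend $q|J$ to a $J$-condition over $B$.

For universal sentences, let $k$ be the least number not in $J$, and put $J'=J\cup\{k\}$. We claim that $p\Vdash\forall y\,\psi(y)$ if and only if every $J'$-condition $q\le p$ over $B$ forces $\psi(c_l)$ for all $l\in J'$. The forward implication is clear. Suppose instead that $p$ does not force $\psi(c_l)$ for some $l\in\omega$. If $l\notin J'$, then the transposition of $k$ and $l$ fixes $p$, so we may assume $l\in J'$. Take $q\le p$ with $q\Vdash\neg\psi(c_l)$ and $k\in J_q$. Then $q|J'$ forces $\neg\psi(c_l)$, and hence so does some $J'$-condition over $B$ that extends $p$. This proves the claim.

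These equivalences define $\varphi^J$ in all cases. The code of $\mathbf 1$ is $0$, so we put $\sigma^*=\sigma^\emptyset(0)$.
\end{proof}

\section{Generic Lattice Bases}\label{s-generic}

We now show that when $X$ is metrizable, the sentences forced by $\mathbf 1$ form the theory of a lattice base for $X$.

\begin{thm}\label{t-generic}
Every metrizable compactum $X$ has a countable lattice base $A$ such that, for every lattice sentence $\sigma$,
$$A\models\sigma\quad\Leftrightarrow\quad X\models\sigma^*.$$
\end{thm}

\begin{proof}
Fix a countable lattice base $B$ for $X$. Consider the following requirements on a condition $p$. There is one of each kind for each choice of the data shown, so there are countably many in all.
\begin{itemize}
\item[(a)] For a sentence $\varphi$: $p\Vdash\varphi$ or $p\Vdash\neg\varphi$.
\item[(b)] For a sentence $\forall y\,\psi(y)$: $p$ forces it, or $p\Vdash\neg\psi(c_k)$ for some $k$.
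\item[(c)] For $i,j\in\omega$: $i,j\in J_p$, and there are $k,l\in J_p$ such that whenever $p(s)\ne\emptyset$,
$$k\in s\Leftrightarrow(i\in s\mbox{ and }j\in s),\qquad l\in s\Leftrightarrow(i\in s\mbox{ or }j\in s).$$
\item[(d)] For disjoint $F,H\in B$: there is $k\in J_p$ such that $p(s)\cap H=\emptyset$ when $k\in s$, and $p(s)\cap F=\emptyset$ when $k\notin s$.
\end{itemize}

Each requirement persists to extensions, and each can be met by extending any given $p$. For (a) and (b), this is Lemma \ref{l-local} (i). For (c), first add $i,j$ to $J_p$. Then take new indices $k,l$ and add them to each label as (c) prescribes, assigning the empty set to the remaining labels. This relabeling preserves inclusion, so the result is a condition. For (d), take $k\notin J_p$ and apply Lemma \ref{l-amalg} to $p$ and the $\{k\}$-condition that sends $\emptyset$ to $X\setminus F$ and $\{k\}$ to $X\setminus H$.

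Using Lemma \ref{l-shrink} as well, choose $p_0\ge p_1\ge\cdots$ so that every requirement is met by some $p_n$ and, with $J_n=J_{p_n}$,
$$\overline{p_{n+1}(t)}\subseteq p_n(t\cap J_n)\quad\mbox{for all }t\subseteq J_{n+1}.$$
Each $i$ belongs to $J_n$ for all large $n$. For these $n$ put
$$W_{n,i}=\bigcup\{p_n(s)\colon i\in s\},\qquad\mbox{and let}\qquad a_i=\bigcap_nW_{n,i}.$$
Since $\overline{W_{n+1,i}}\subseteq W_{n,i}$, the set $a_i$ is closed. Let $A=\{a_i\colon i\in\omega\}$, ordered by inclusion, and interpret $c_i$ as $a_i$.

\medskip
\emph{Claim 1:} $A$ is a lattice base for $X$.

\emph{Proof of Claim 1.} Let $i,j,k,l$ be as in (c), and let $n$ be large. Clearly $W_{n,l}=W_{n,i}\cup W_{n,j}$ and $W_{n,k}\subseteq W_{n,i}\cap W_{n,j}$. If $x\in p_n(s)\cap p_n(t)$ with $i\in s$ and $j\in t$, then $s$ and $t$ are comparable. The larger one contains both $i$ and $j$, and therefore contains $k$. So $W_{n,k}=W_{n,i}\cap W_{n,j}$. As the sets decrease with $n$, we get $a_k=a_i\cap a_j$ and $a_l=a_i\cup a_j$.

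If $F,H,k$ are as in (d), then $F\subseteq a_k\subseteq X\setminus H$. Hence $A$ contains $\emptyset$ and $X$ and is a base for the closed sets. This proves Claim 1.

\medskip
\emph{Claim 2:} $A\models\varphi$ if and only if some $p_n$ forces $\varphi$.

\emph{Proof of Claim 2.} If some $p_n$ forces $c_i\le c_j$, then $W_{m,i}\subseteq W_{m,j}$ for all large $m$, so $a_i\subseteq a_j$. Otherwise, take $n$ with $i,j\in J_n$ and $p_n\Vdash\neg(c_i\le c_j)$. Call a label \emph{bad} if it contains $i$ and not $j$. If the sets $p_n(s)$ with $s$ not bad covered $X$, then replacing the others by $\emptyset$ would give an extension of $p_n$ that forces $c_i\le c_j$. So there is a point $x$ that belongs to $p_n(s)$ only for bad $s$. The same is then true of $p_m$ for each $m\ge n$, and therefore $x\in a_i\setminus a_j$.

This settles the atomic case. The induction step is immediate for $\wedge$, follows from (a) for $\neg$, and follows from (b) for $\forall$. This proves Claim 2.

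\medskip
Finally, let $\sigma$ have no constants. By Lemma \ref{l-local} (ii), $p_n\Vdash\sigma$ if and only if $\mathbf 1\Vdash\sigma$. The theorem now follows from Claim 2 and Proposition \ref{p-definable}.
\end{proof}

This gives the positive part of the solution.

\begin{thm}\label{t-metrizable}
For metrizable compacta $X$ and $Y$, these conditions are equivalent.
\begin{itemize}
\item[(i)] $X\equiv Y$.
\item[(ii)] $X$ and $Y$ satisfy the same base-free sentences.
\item[(iii)] $X$ and $Y$ have elementarily equivalent countable lattice bases.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is Remark \ref{r-basefree}, and (iii) $\Rightarrow$ (i) is Fact \ref{f-Bankston} (ii). If (ii) holds, then $X$ and $Y$ agree on each $\sigma^*$, so the bases given by Theorem \ref{t-generic} are elementarily equivalent.
\end{proof}

The remaining results of this section need no assumption on the weight.

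\begin{cor}\label{c-basefree}
Two compacta are co-elementarily equivalent if and only if they satisfy the same base-free sentences.
\end{cor}

\begin{proof}
Every compactum $X$ is co-elementarily equivalent to a metrizable one, namely $S(A)$ for a countable elementary sublattice $A$ of a lattice base for $X$. Now apply Remark \ref{r-basefree} and Theorem \ref{t-metrizable}.
\end{proof}

\begin{cor}
A lattice sentence $\sigma$ is base-free if and only if $\sigma\leftrightarrow\sigma^*$ holds in every Wallman lattice. Thus, up to equivalence in Wallman lattices, the base-free sentences are exactly those of the form $\sigma^*$.
\end{cor}

\begin{proof}
The condition is sufficient because $\sigma^*$ is base-free. Conversely, let $\sigma$ be base-free. By the L\"owenheim--Skolem theorem it is enough to consider a countable Wallman lattice $B$. Let $A$ be the base for $S(B)$ given by Theorem \ref{t-generic}. Then $B\models\sigma$ iff $A\models\sigma$ iff $B\models\sigma^*$.
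\end{proof}

Let $\mathcal T$ be the set of complete continuous theories of the algebras $C(X)$, with the weakest topology in which the value of each sentence is continuous. This is a compact Hausdorff space.

\begin{cor}
$\mathcal T$ is zero-dimensional, and its clopen subsets are exactly the sets
$$[\sigma]=\{\operatorname{Th}(C(X))\colon X\models\sigma\}$$
with $\sigma$ base-free. Hence a property of compacta $X$ is axiomatizable in the continuous logic of $C(X)$ if and only if it is defined by a set of base-free sentences.
\end{cor}

\begin{proof}
Ultrafilter limits in $\mathcal T$ are given by ultraproducts. So Remark \ref{r-basefree} shows that $[\sigma]$ and $[\neg\sigma]$ are complementary closed sets. The sets $[\sigma]$ thus form a Boolean algebra of clopen sets, which separates the points of $\mathcal T$ by Corollary \ref{c-basefree}. By compactness, this algebra contains every clopen set, and every closed set is an intersection of its members.
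\end{proof}

\section{A Counterexample of Weight $\aleph_1$}\label{s-arc}

In this section we show that Theorem \ref{t-metrizable} does not extend to the first uncountable weight.

\begin{thm}\label{t-arc}
There is a continuum $X$ of weight $\aleph_1$ such that $X\equiv[0,1]$, but no lattice base for $X$ is elementarily equivalent to a lattice base for $[0,1]$. In fact, the sentence $\forall x\,\beta_1(x)$ holds in every lattice base for $[0,1]$ and fails in every lattice base for $X$.
\end{thm}

We first construct a space $Z\equiv[0,1]$ by joining a pseudofinite number of intervals end to end. The space $X$ will be an inverse limit of copies of $Z$.

For $n\ge1$, let $\BB_n$ be the Boolean algebra of subsets of $\{0,\ldots,n-1\}$ with the additional operation
$$s^+=\{i+1\colon i\in s,\ i+1<n\}.$$
Let $T$ be the set of first order sentences that are true in every $\BB_n$. Suppose $\BB\models T$, and identify $\BB$ with the algebra of clopen subsets of its Stone space $K$. The first and last atoms are definable uniformly in the $\BB_n$, so $K$ has a first point and a last point, both isolated. The operation $s\mapsto s^+$ is induced by a homeomorphism $k\mapsto k^+$ from $K$ minus its last point onto $K$ minus its first point.

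\begin{df}
$Z(\BB)$ is the compactum obtained from $K\times[0,1]$ by identifying $(k,1)$ with $(k^+,0)$ whenever $k^+$ is defined.
\end{df}

\begin{lemma}\label{l-Z}
If $\BB\models T$, then $Z(\BB)\equiv[0,1]$, and the weight of $Z(\BB)$ is at most $|\BB|+\aleph_0$.
\end{lemma}

\begin{proof}
Let $L$ be the lattice base for $[0,1]$ consisting of the finite unions of closed intervals, possibly degenerate, with rational endpoints. Let $L[\BB]$ be the lattice of locally constant functions $a\colon K\to L$. Identifying $a$ with $\{(k,r)\colon r\in a(k)\}$ makes $L[\BB]$ a lattice base for $K\times[0,1]$. Let $A(\BB)$ be the sublattice of sets that are saturated for the quotient map onto $Z(\BB)$. The saturation of a member of $L[\BB]$ is again in $L[\BB]$, so $A(\BB)$ can be regarded as a lattice base for $Z(\BB)$. This gives the bound on the weight.

We have $Z(\BB_n)\cong[0,n]$ and $A(\BB_n)\cong L$. So it suffices to find, for each lattice sentence $\sigma$, a sentence $\Phi$ such that for all $\BB\models T$ we have $A(\BB)\models\sigma$ if and only if $\BB\models\Phi$. For then $L\models\sigma$ implies $\Phi\in T$, so $A(\BB)\equiv L$ and Fact \ref{f-Bankston} (ii) applies.

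We use the method of Feferman and Vaught [FV]. If $\theta$ is a lattice formula with parameters from $L$ and $\vec a$ is a tuple in $L[\BB]$, let
$$\bv{\theta(\vec a)}=\{k\in K\colon L\models\theta(\vec a(k))\}\in\BB.$$
Call a property of tuples $\vec a$ \emph{reducible} if it has the form
$$\BB\models\Phi(\bv{\theta_1(\vec a)},\ldots,\bv{\theta_m(\vec a)})$$
for formulas $\Phi,\theta_1,\ldots,\theta_m$ that do not depend on $\BB$. The order of $L[\BB]$ is reducible. So is membership in $A(\BB)$, since it amounts to
$$\bv{\{1\}\le a}^+=\bv{\{0\}\le a}\cap K^+.$$
Reducible properties are closed under Boolean combinations. They are also closed under existential quantification over $L[\BB]$. To see this, we may assume that the formulas $\theta_j(\vec x,y)$ are mutually exclusive and exhaustive. Since $\vec a$ takes only finitely many values, a tuple $(z_j)$ in $\BB$ equals $(\bv{\theta_j(\vec a,b)})$ for some $b\in L[\BB]$ exactly when the $z_j$ are pairwise disjoint, cover $K$, and satisfy $z_j\subseteq\bv{\exists y\,\theta_j(\vec a,y)}$. Thus a quantifier on $b$ can be replaced by quantifiers on the $z_j$. It follows that $A(\BB)\models\sigma$ is a reducible property of the empty tuple, which yields the required $\Phi$.
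\end{proof}

The next lemma is proved by a standard two-cardinal construction with indiscernibles (compare Section 7.2 of [CK]).

\begin{lemma}\label{l-B}
There is a model $\BB$ of $T$ of cardinality $\aleph_1$ whose Stone space $K$ has pairwise disjoint clopen subsets $K_\alpha$, $\alpha<\omega_1$, such that:
\begin{itemize}
\item[(i)] Each $K_\alpha$ is metrizable and uncountable.
\item[(ii)] If $s\subseteq K$ is clopen, then for all sufficiently large $\beta<\omega_1$, either $K_\beta\subseteq s$ or $K_\beta\cap s=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in models of true arithmetic, coding finite sets by binary expansions. By Ramsey's theorem there is a definable function $R$ with $R(m)\ge m$ such that, for each $j\le m$, every coloring of the $j$-element subsets of a set of size $R(m)$ with $m$ colors has a homogeneous set of size $m$.

Take a countable model $M_0$ with a nonstandard element $d$, put $c=2^d$, and suppose that $M_0$ has an element $N$ with $N\ge R^k(c)$ for all $k\in\omega$. Such a model exists by compactness. Call a coded set $H\subseteq[0,N)$ \emph{large} if $|H|\ge R^k(c)$ for all $k\in\omega$. By a \emph{coloring} we mean a map, coded in $M_0$, from the $j$-element subsets of $[0,N)$ to $[0,c)$, for some $j\le c$. Given a coloring and a large set $H$, a homogeneous coded subset of $H$ of maximal size is again large. There are only countably many colorings. Hence there are large sets $H_0\supseteq H_1\supseteq\cdots$ such that for each coloring some $H_n$ is homogeneous.

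By compactness, some elementary extension of $M_0$ contains coded sets $I_\alpha$, $\alpha<\omega_1$, each of size $d$ and contained in every $H_n$, with $\max I_\alpha<\min I_\beta$ for $\alpha<\beta$. Let $M$ be the Skolem hull of $M_0$ and the codes of the $I_\alpha$. Let $\BB$ be the algebra of subsets of $[0,N)$ that are coded in $M$, with the operation $s^+$. Then $\BB\models T$ and $|\BB|=\aleph_1$. Let $K_\alpha$ be the clopen set that corresponds to $I_\alpha$.

Every element of $M$ has the form $t(I_{\alpha_1},\ldots,I_{\alpha_k})$, where $t$ is a function definable over $M_0$ and $\alpha_1<\cdots<\alpha_k$. Given a set $E$ with at least $kd$ elements, let $E_1,\ldots,E_k$ be its first $k$ consecutive blocks of size $d$. Note that $kd+1\le c$.

(i): Color each set $E$ of size $kd$ by $\min(t(E_1,\ldots,E_k),c-1)$. This coloring is constant on the subsets of some $H_n$, with a value in $M_0$. It follows that every element of $M$ below $c$ belongs to $M_0$. The coded subsets of $I_\alpha$ correspond bijectively to these elements. So there are countably many of them, and $K_\alpha$ is metrizable. Repeated halving of $I_\alpha$ produces a full binary tree of nonempty clopen sets, so $K_\alpha$ is uncountable.

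(ii): Let $s=t(I_{\alpha_1},\ldots,I_{\alpha_k})$. Color each set $E$ of size $kd+1$ according to whether $\max E\in t(E_1,\ldots,E_k)$. Some $H_n$ is homogeneous for this coloring. So if $\beta$ exceeds all the $\alpha_i$, then $I_\beta$ is contained in $s$ or disjoint from $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-arc}]
Take $\BB$, $K$ and the $K_\alpha$ from Lemma \ref{l-B}, and let $Z=Z(\BB)$. We view $K\times(0,1)$ as a subspace of $Z$. Put $Q=[1/4,3/4]$, and for each $\alpha$ choose $\tau_\alpha\colon K_\alpha\to Q$ as in Lemma \ref{l-twosided}. For $k\in K_\alpha$, let $r\mapsto m_\alpha(k,r)$ be the piecewise linear function on $[0,1]$ whose graph has the vertices
$$(0,0),\quad(1/3,\tau_\alpha(k)),\quad(2/3,\tau_\alpha(k)),\quad(1,1).$$
Define $f_\alpha\colon Z\to Z$ by $f_\alpha(k,r)=(k,m_\alpha(k,r))$ on $K_\alpha\times(0,1)$, and as the identity elsewhere. This map is continuous. If we replace $m_\alpha(k,r)$ by $(1-\varepsilon)m_\alpha(k,r)+\varepsilon r$, where $0<\varepsilon<1$, we get a homeomorphism of $Z$. These homeomorphisms converge uniformly to $f_\alpha$ as $\varepsilon\to0$. So $f_\alpha$ is co-elementary by Lemma \ref{l-limits} (i). The maps $f_\alpha$ commute, because the $K_\alpha$ are disjoint.

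For each finite $F\subseteq\omega_1$ let $Z_F=Z$. For $F\subseteq F'$, map $Z_{F'}$ to $Z_F$ by the composite of the $f_\alpha$ with $\alpha\in F'\setminus F$. Let $X$ be the inverse limit of this system, with projections $\pi_F\colon X\to Z$. By Lemmas \ref{l-limits} (ii) and \ref{l-Z}, we have $X\equiv Z\equiv[0,1]$. So $X$ is a continuum, and its weight is at most $\aleph_1$.

For $\beta<\omega_1$, define a continuous injection $j_\beta\colon K_\beta\times(0,1)\to X$ by
$$\pi_F(j_\beta(k,r))=\begin{cases}(k,r)&\mbox{if }\beta\in F,\\(k,m_\beta(k,r))&\mbox{if }\beta\notin F.\end{cases}$$
These values are compatible with the bonding maps, since $f_\alpha$ is the identity on $K_\beta\times(0,1)$ for $\alpha\ne\beta$.

\medskip
\emph{Claim 1:} Let $u\in C(X)$. For all sufficiently large $\beta<\omega_1$ there is a continuous function $u_\beta$ on $(0,1)$ such that $u\circ j_\beta=u_\beta\circ m_\beta$ on $K_\beta\times(0,1)$.

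\emph{Proof of Claim 1.} First let $u=v\circ\pi_F$ with $v\in C(Z)$. As a function on $K\times[0,1]$, $v$ is the uniform limit of a sequence of finite sums of functions $1_s(k)w(r)$, with $s$ clopen and $w$ continuous. Only countably many sets $s$ occur. By Lemma \ref{l-B} (ii), for all large $\beta$ the restriction of $v$ to $K_\beta\times(0,1)$ is a function of the second coordinate alone. If also $\beta\notin F$, this function serves as $u_\beta$.

An arbitrary $u$ is the uniform limit of a sequence of functions $u^n$ of this kind, and all sufficiently large $\beta$ work for every $u^n$. Since $m_\beta$ maps $K_\beta\times(0,1)$ onto $(0,1)$, the functions $u^n_\beta$ converge uniformly, and we take $u_\beta$ to be their limit. This proves Claim 1.

\medskip
For $t\in Q$ let $E_t=\pi_\emptyset^{-1}(K\times\{t\})$. These sets are closed and pairwise disjoint.

\medskip
\emph{Claim 2:} If $a\subseteq X$ is closed, contains $E_{1/4}$, and is disjoint from $E_{3/4}$, then $\dim\partial a\ge1$.

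\emph{Proof of Claim 2.} Suppose $\dim\partial a<1$. Consider rationals $q<q'$ in $Q$. By Fact \ref{f-dim} (i), $E_q$ and $E_{q'}$ can be enlarged to disjoint closed sets that together cover $\partial a$. So there is a continuous $u\colon X\to[0,1]$ that is $0$ on $E_q$, is $1$ on $E_{q'}$, and omits the value $1/2$ on $\partial a$. The disjoint sets $u^{-1}(1/2)\cap a$ and $u^{-1}(1/2)\setminus a$ are then both closed. Choose a continuous $v\colon X\to[0,1]$ that is $0$ on the first and $1$ on the second.

Fix one $\beta$ for which the conclusion of Claim 1 holds for all the countably many functions $u,v$ just chosen. For $t\in Q$ put $C_t=j_\beta(m_\beta^{-1}(t))$, which is a nonempty subset of $E_t$. Let
$$U=\{t\in Q\colon C_t\subseteq a\},\qquad V=\{t\in Q\colon C_t\cap a=\emptyset\}.$$
Then $1/4\in U$ and $3/4\in V$. Given $q<q'$ and the corresponding $u,v$, we have $u_\beta(q)=0$ and $u_\beta(q')=1$. So $u_\beta(t)=1/2$ for some $t\in(q,q')$. Then $C_t\subseteq u^{-1}(1/2)$ and $v$ is constant on $C_t$, so $t\in U\cup V$. Thus $U\cup V$ is dense in $Q$.

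By the choice of $\tau_\beta$, some $k\in K_\beta$ lies in the closures of both $\tau_\beta^{-1}(U)$ and $\tau_\beta^{-1}(V)$. Let $r\in[1/3,2/3]$. For each $k'\in K_\beta$ we have $j_\beta(k',r)\in C_{\tau_\beta(k')}$. Therefore $j_\beta(k,r)$ is a limit of points of $a$ and also a limit of points outside $a$. So $\partial a$ contains the arc $j_\beta(\{k\}\times[1/3,2/3])$, contrary to $\dim\partial a<1$. This proves Claim 2.

\medskip
Every lattice base for $X$ contains a set $a$ as in Claim 2. By Lemma \ref{l-beta}, it does not satisfy $\forall x\,\beta_1(x)$. On the other hand, the boundary of a closed subset of $[0,1]$ is nowhere dense. So by Fact \ref{f-dim} (iii), every lattice base for $[0,1]$ satisfies this sentence. Finally, Theorem \ref{t-metrizable} shows that $X$ is not metrizable, so its weight is exactly $\aleph_1$.
\end{proof}

\section{A Co-elementary Map That Is Not Representable}\label{s-square}

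For maps, metrizability is not enough.

\begin{thm}\label{t-square}
There are a metrizable continuum $X$ and a co-elementary map $f\colon X\to[0,1]^2$ that is not representable.
\end{thm}

Throughout this section, $Y=[0,1]^2$ with the maximum metric $d$, and $D(y,\varepsilon)$ is the closed ball in $Y$ with center $y$ and radius $\varepsilon$. Let $\Gamma$ be the homeomorphism group of $Y$, and put $\|g\|=\sup_yd(g(y),y)$ for $g\in\Gamma$. A \emph{patch} is a finite union of pairwise disjoint closed squares in $(0,1)^2$. The point of the next lemma is that the bound does not depend on the number of squares.

\begin{lemma}\label{l-move}
Suppose a patch is partitioned into relatively clopen sets $s_1,\ldots,s_m$. Let $h\in\Gamma$, $y_1,\ldots,y_m\in Y$ and $\varepsilon,\delta>0$, and assume $h(s_j)\subseteq D(y_j,\varepsilon)$ for each $j$. Then there is $g\in\Gamma$ with $\|g\|\le12\varepsilon$ and $gh(s_j)\subseteq D(y_j,\delta)$ for each $j$.
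\end{lemma}

\begin{proof}
By refining the partition we may assume that each $s_j$ is a single square. Let
$$O_j=\{y\in(0,1)^2\colon d(y,y_j)<2\varepsilon\}.$$
This is an open rectangle of diameter at most $4\varepsilon$ that contains $h(s_j)$. Choose points $p_j\in\Int h(s_j)$ with distinct second coordinates. Choose points $q_j\in O_j$ with distinct first coordinates and $d(q_j,y_j)<\delta$. Let $r_j\in O_j$ have the first coordinate of $q_j$ and the second coordinate of $p_j$.

The horizontal segments $[p_j,r_j]$ are pairwise disjoint. Enclose them in the interiors of pairwise disjoint thin rectangles, the $j$th inside $O_j$. Take $g_1\in\Gamma$ that preserves each rectangle, is the identity outside them, and sends $p_j$ to $r_j$. Using the vertical segments $[r_j,q_j]$ in the same way, take $g_2\in\Gamma$ that sends $r_j$ to $q_j$.

The set $N_j=(g_2g_1)^{-1}(D(y_j,\delta))$ is a neighborhood of $p_j$. Enlarge the $s_j$ slightly to pairwise disjoint squares $s'_j\subseteq h^{-1}(O_j)$. There is a homeomorphism that preserves each $s'_j$, is the identity outside them, and contracts $s_j$ into $h^{-1}(N_j)$. Conjugating it by $h$ gives $g_0\in\Gamma$ with $g_0h(s_j)\subseteq N_j$.

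Each of $g_0,g_1,g_2$ moves a point only within a single $O_j$, so by at most $4\varepsilon$. Hence $g=g_2g_1g_0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-square}]
Let $\Lambda$ be the lattice of all closed subsets of $Y$. Let $B_0$ be a countable elementary sublattice of $\Lambda$ that contains every ball $D(y,\varepsilon)$ with $y$ and $\varepsilon$ rational. Then $B_0$ is a lattice base for $Y$. Consider the two-sorted structure $(\Lambda,\Gamma)$ with the lattice order, the group operations, the action of $\Gamma$ on $\Lambda$, a constant for each member of $B_0$, and a predicate $\|g\|\le r$ for each rational $r$.

For each $n$, choose a patch $P_n$ consisting of $2^n$ squares indexed by the binary words of length $n$. In a nonprincipal ultrapower of $(\Lambda,\Gamma)$ over $\omega$, we obtain the following elements.
\begin{itemize}
\item $P$ is the class of the sequence $\langle P_n\rangle$.
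\item For each finite binary word $w$, $P_w$ is given by the union of those squares of $P_n$ whose index extends $w$.
\item $G_1,H_1,G_2,H_2$ are given by the unions of the left, right, bottom and top edges, respectively, of the squares of $P_n$.
\end{itemize}
Let $(A,\Gamma')$ be a countable elementary substructure of the ultrapower that contains all these elements. A first order statement about them holds in $(A,\Gamma')$ whenever the corresponding statement holds for every $n$. We refer to this as \emph{transfer}.

Let $X=S(A)$. The constants give an elementary embedding $\iota\colon B_0\to A$, so $\rho=S(\iota)\colon X\to Y$ is co-elementary and $X$ is a metrizable continuum. The group $\Gamma'$ acts on $A$ by automorphisms, and hence on $X$ by homeomorphisms. If $g\in\Gamma'$ satisfies the predicate $\|g\|\le r$, then
\begin{equation}\label{eq-small}
d(\rho(g(x)),\rho(x))\le r\quad\mbox{for all }x\in X.
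\end{equation}
Otherwise, $\rho(x)$ and $\rho(g(x))$ would lie in the interiors of rational balls $b,b'$ at distance more than $r$ from each other. Transfer gives $g(\iota(b))\cap\iota(b')=\emptyset$, whereas $g(x)$ belongs to this set by Lemma \ref{l-sandwich}.

Regard $P$ as a closed subset of $X$. Every relatively clopen subset of $P$ has the form $P\cap a$ with $a\in A$, and so belongs to $A$. Let $K$ be the Stone space of the algebra of these sets, and let $\pi\colon P\to K$ be the natural surjection. Then $K$ is metrizable, and the sets $P_w$ show that it is uncountable. Put $Q=[1/4,3/4]^2$, and choose $\tau\colon K\to Q$ as in Lemma \ref{l-twosided}.

\medskip
\emph{Claim 1:} The map $\pi$ is open, and each of its fibers has dimension at least $2$.

\emph{Proof of Claim 1.} Let $a\in A$. By transfer, there is a least relatively clopen subset of $P$ that contains $a\cap P$. The closed set $\pi(a\cap P)$ therefore has a least clopen superset, so it is clopen. Every open subset of $X$ is a union of members of $A$, and thus $\pi$ is open.

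Suppose $\dim\pi^{-1}(k)<2$. By Fact \ref{f-dim} (i), the pairs $(G_i,H_i)$ can be enlarged to disjoint pairs $(G'_i,H'_i)$ in $A$ such that $\pi^{-1}(k)$ lies in the interior of $G'_1\cup H'_1\cup G'_2\cup H'_2$. By compactness, this union contains a nonempty relatively clopen subset of $P$. For the patches $P_n$ this is impossible by Fact \ref{f-dim} (ii). So by transfer it is impossible for $P$. This proves Claim 1.

\medskip
\emph{Claim 2:} There is a co-elementary map $f\colon X\to Y$ that agrees with $\tau\circ\pi$ on $P$.

\emph{Proof of Claim 2.} We choose $h_n\in\Gamma'$ such that
\begin{equation}\label{eq-approx}
d(\rho(h_n(x)),\tau(\pi(x)))\le2^{-n}\quad\mbox{for all }x\in P.
\end{equation}
Let $h_0$ be the identity. Given $h_n$, partition $P$ into relatively clopen sets $s_1,\ldots,s_m$ and choose rational points $y_j\in Y$ so that $\tau(\pi(s_j))\subseteq D(y_j,2^{-n-2})$. By (\ref{eq-approx}), the set $\rho(h_n(s_j))$ lies in the interior of $D(y_j,2^{1-n})$. So $h_n(s_j)\subseteq\iota(D(y_j,2^{1-n}))$ by Lemma \ref{l-sandwich}.

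For this $m$ and these rational centers and radii, Lemma \ref{l-move} is a first order statement about the patch. By transfer, there is $g\in\Gamma'$ with $\|g\|\le24\cdot2^{-n}$ and
$$gh_n(s_j)\subseteq\iota(D(y_j,2^{-n-2}))\quad\mbox{for each }j.$$
Put $h_{n+1}=gh_n$. Lemma \ref{l-sandwich} gives (\ref{eq-approx}) for $n+1$.

By (\ref{eq-small}), the uniform distance between $\rho\circ h_n$ and $\rho\circ h_{n+1}$ is at most $24\cdot2^{-n}$. So the co-elementary maps $\rho\circ h_n$ converge uniformly to a map $f$. It is co-elementary by Lemma \ref{l-limits} (i), and it agrees with $\tau\circ\pi$ on $P$ by (\ref{eq-approx}). This proves Claim 2.

\medskip
Now let $A'$ and $B$ be any lattice bases for $X$ and $Y$, and let $e\colon B\to A'$ be any homomorphism with $S(e)=f$. We show that $e$ is not elementary. Choose $b\in B$ so that both
$$U=Q\cap\Int b\qquad\mbox{and}\qquad V=Q\setminus b$$
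are nonempty. Since $\partial b$ is nowhere dense in $Y$, the set $U\cup V$ is dense in $Q$. Hence some $k\in K$ lies in the closures of both $\tau^{-1}(U)$ and $\tau^{-1}(V)$. As $\pi$ is open, the fiber $\pi^{-1}(k)$ is contained in the closures of both $\pi^{-1}\tau^{-1}(U)$ and $\pi^{-1}\tau^{-1}(V)$. By Claim 2 and Lemma \ref{l-sandwich}, the first of these two sets is contained in $e(b)$ and the second is disjoint from $e(b)$.

Therefore $\pi^{-1}(k)\subseteq\partial e(b)$, and $\dim\partial e(b)\ge2$ by Claim 1. But $\dim\partial b<2$ by Fact \ref{f-dim} (iii). By Lemma \ref{l-beta}, $B\models\beta_2(b)$ and $A'\models\neg\beta_2(e(b))$. So $e$ is not elementary, and $f$ is not representable.
\end{proof}

The proof of Lemma \ref{l-move} needs two dimensions in order to move the squares past one another. This leaves the following refinement undecided.

\begin{question}
Is there a co-elementary map between one-dimensional metrizable compacta that is not representable?
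\end{question}

\section*{References}

[Ba87] Paul Bankston. Reduced Coproducts of Compact Hausdorff Spaces. Journal of Symbolic Logic 52 (1987), 404--424.

[Ba99] Paul Bankston. A Hierarchy of Maps Between Compacta. Journal of Symbolic Logic 64 (1999), 1628--1644. Preprint arXiv:math/9704205.

[Ba11] Paul Bankston. Base-free Formulas in the Lattice-theoretic Study of Compacta. Archive for Mathematical Logic 50 (2011), 531--542.

[BBHU] Ita\"i Ben Yaacov, Alexander Berenstein, C. Ward Henson and Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Society Lecture Note Series 350 (2008), 315--427.

[BR] Jon Barwise and Abraham Robinson. Completing Theories by Forcing. Annals of Mathematical Logic 2 (1970), 119--142.

[CK] C. C. Chang and H. Jerome Keisler. Model Theory. Third edition, North-Holland 1990.

[DH] Alan Dow and Klaas Pieter Hart. A Universal Continuum of Weight $\aleph$. Trans. Amer. Math. Soc. 353 (2001), 1819--1838.

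[EGV] Christopher J. Eagle, Isaac Goldbring and Alessandro Vignati. The Pseudoarc is a Co-existentially Closed Continuum. Topology and its Applications 207 (2016), 1--9.

[En] Ryszard Engelking. General Topology. Revised edition, Heldermann 1989.

[Fa] Ilijas Farah. Applications of the Gelfand--Naimark Duality. Preprint arXiv:2603.10957 (2026).

[FV] Solomon Feferman and Robert L. Vaught. The First Order Properties of Products of Algebraic Systems. Fundamenta Mathematicae 47 (1959), 57--103.

[GK] Isaac Goldbring and H. Jerome Keisler. Continuous Sentences Preserved Under Reduced Products. Journal of Symbolic Logic 87 (2022), 649--681.

[Ha] Klaas Pieter Hart. Elementarity and Dimensions. Preprint arXiv:math/0307086 (2003).

[HI] C. Ward Henson and Jos\'e Iovino. Ultraproducts in Analysis. London Math. Society Lecture Note Series 262 (2002), 1--113.

[HW] Witold Hurewicz and Henry Wallman. Dimension Theory. Princeton University Press 1941.

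[Lo] O. V. Lokucievski\u{\i}. On the Dimension of Bicompacta (Russian). Doklady Akad. Nauk SSSR 67 (1949), 217--219.

[Ma] Maciej Malicki. A Logic of Co-valuations. Preprint arXiv:2511.01011 (2025).

[Wa] Henry Wallman. Lattices and Topological Spaces. Annals of Mathematics 39 (1938), 112--126.

\end{document}
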